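# A SHORT PROOF OF THE DEFORMATION QUANTIZATION OF REGULAR COADJOINT ORBITS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fioresi and Lledó showed that the polynomial algebra of a regular coadjoint orbit of a semisimple group is quantized, over $\mathbb C[h]$, by a quotient of the enveloping algebra. We prove their theorem by dividing with remainder by the Casimir elements. The remainder is unique because every root of the Lie algebra satisfies the characteristic equation of the adjoint representation. The argument uses neither the geometry of the orbit nor Kostant's separation of variables.

## 1. Introduction.

To quantize a phase space in the sense of [BFFLS] is to deform the product of its observables, along a parameter $h$, so that the commutator agrees to first order with the Poisson bracket. If the new product is polynomial in $h$, then $h$ can be given a numerical value. For the dual of a Lie algebra $\mathfrak g$, such a deformation is the enveloping algebra $U_h$ of the bracket $h[\ ,\ ]$.

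When $\mathfrak g$ is semisimple, a regular coadjoint orbit is cut out by fixing the values of the basic invariants $p_i$. Fioresi and Lledó [FL, Theorems 3.14 and 3.15] proved that the orbit is quantized by setting the Casimir elements $P_i$ equal to arbitrary polynomials $c_i(h)$ with the correct constant terms. The substance of the theorem is that the resulting quotient of $U_h$ is a free $\mathbb C[h]$-module.

Their proof excludes $h$-torsion by means of the independence of the differentials $dp_i$, local analytic coordinates and the irreducibility of the orbit. It then constructs a basis, using a degree bound for the ideal of the orbit [FL, Remark 3.12(1)]. Fioresi, Lledó and Varadarajan [FLV] later shortened the first step by using antisymmetric relations. They still need the independence of the $dp_i$, and they work over $\mathbb C[[h]]$. Nonregular orbits are studied in [DGS] and [Ll].

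Another route, taken in [CG] and [Do], starts from Kostant's theorem [Ko] that the symmetric algebra is free over its invariants. That theorem contains the whole difficulty. Its simplest proof known to us is due to Bernstein and Lunts [BL]; see also [Et, §13]. They use a filtration to reduce it to two further theorems: Chevalley's restriction theorem, and the freeness of the polynomials on a Cartan subalgebra over the Weyl group invariants. Futorny and Ovsienko [FO] give a general proof by Koszul complexes, which in this case rests on Cohen–Macaulay theory and the dimension of the nilpotent cone.

Our aim is a proof that needs none of these results. Beyond the data in the statement, it uses only the root decomposition and the Poincaré–Birkhoff–Witt theorem. The two theorems quoted by Bernstein and Lunts are replaced by the characteristic equation and one short induction. The filtration is applied directly to $U_h$, so there is no intermediate freeness theorem to prove and then lift.

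The individual devices are known, and our contribution is this shorter route through them. Giving extra weight to the Cartan variables is the idea of [BL]. Lemma 2.2 is a case of the classical acyclicity criterion for the Koszul complex [Ma, §16], and we prove it directly. Relations are lifted as in [FLV], [FO] and the usual proof of Buchberger's criterion.

Section 2 contains two lemmas on commutative polynomials. In Section 3 we carry out the division and deduce the theorem.

## 2. Invariant polynomials on a Cartan subalgebra.

Let $G$ be a connected complex semisimple group, with Lie algebra $\mathfrak g$ of dimension $n$ and rank $m$. Let $S=\mathbb C[\mathfrak g^*]$ be the symmetric algebra of $\mathfrak g$, with the Poisson bracket determined by $\{x,y\}=[x,y]$ for $x,y\in\mathfrak g$. Put $A=S[h]$.

We work in the setting of [FL]. The algebra $S^G$ is generated by $m$ homogeneous polynomials $p_1,\dots,p_m$ of positive degrees $d_1,\dots,d_m$ (Chevalley; see [Di, 7.3.8]). Fix polynomials $c_1(h),\dots,c_m(h)\in\mathbb C[h]$ and put
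$$I_0=\big(p_1-c_1(0),\dots,p_m-c_m(0)\big)\subset S .$$
Invariants Poisson commute with all of $S$, so $S/I_0$ is a Poisson algebra. If $\xi$ is regular semisimple and $c_i(0)=p_i(\xi)$ for all $i$, it is the polynomial algebra of the orbit of $\xi$ [Ko]. This fact serves only to interpret the theorem. In our proofs the $c_i(h)$ are arbitrary.

Identify $\mathfrak g^*$ with $\mathfrak g$ by the Killing form, and fix a Cartan subalgebra $\mathfrak t$. Let $x_1,\dots,x_m\in\mathfrak t$ correspond under this form to the simple roots, and complete them to a basis of $\mathfrak g$ by root vectors $x_{m+1},\dots,x_n$. Then $S=\mathbb C[x_1,\dots,x_n]$, and $\mathfrak t$ is defined by $x_{m+1}=\dots=x_n=0$. Write
$$\bar f=f(x_1,\dots,x_m,0,\dots,0),\qquad J=(\bar p_1,\dots,\bar p_m)\subset S .$$

**Lemma 2.1.** *For $1\le j\le m$ we have $x_j^n\in J$.*

*Proof.* Write $\det(T-\operatorname{ad}\xi)=T^n+\sum_{k<n}q_k(\xi)T^k$. Each $q_k$ is invariant and has no constant term. It therefore lies in $(p_1,\dots,p_m)$, and $\bar q_k\in J$. For $\xi\in\mathfrak t$ the number $x_j(\xi)$ is the value of a root, hence an eigenvalue of $\operatorname{ad}\xi$. Thus $x_j^n=-\sum_{k<n}\bar q_k\,x_j^k$. ∎

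**Lemma 2.2.** *If $\sum_i a_i\bar p_i=0$ with $a_i\in A$, then $a_i=\sum_l b_{il}\bar p_l$ for some antisymmetric matrix $(b_{il})$ with entries in $A$.*

*Proof.* Let $K$ be the exterior algebra over $A$ on generators $\theta_1,\dots,\theta_m$. Let $\partial$ be its $A$-linear antiderivation with $\partial\theta_i=\bar p_i$, so that $\partial^2=0$. For $0\le j\le m$ put $K_j=K/(x_1^n,\dots,x_j^n)K$. We show by descending induction on $j$ that

> every $z\in K_j$ of exterior degree greater than $j$ with $\partial z=0$ lies in $\partial K_j$.

For $j=m$ every such $z$ is zero. Assume the claim for some $j\ge1$, and let $z\in K_{j-1}$ have exterior degree greater than $j-1$ and satisfy $\partial z=0$. By Lemma 2.1, $x_j^n=\partial\eta$ for some $\eta$ of exterior degree one. Then $\partial(\eta z)=x_j^nz$, which vanishes in $K_j$. The claim applies to the image of $\eta z$ in $K_j$, so
$$\eta z=\partial u+x_j^nv\qquad\text{for some }u,v\in K_{j-1}.$$
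Applying $\partial$ gives $x_j^nz=x_j^n\,\partial v$. Multiplication by $x_j$ is injective on $K_{j-1}$, so $z=\partial v$. This completes the induction.

Now take $j=0$ and $z=\sum_i a_i\theta_i$. We obtain $z=\partial\big(\sum_{i<l}b_{il}\,\theta_l\theta_i\big)$ with $b_{il}\in A$. Extend $(b_{il})$ antisymmetrically and compare the coefficients of $\theta_i$. ∎

## 3. Deformation of the polynomial algebra of the orbit.

**Definition 3.1.** Let $U_h$ be the quotient of the tensor algebra $T(\mathfrak g)[h]$ by the relations $XY-YX=h[X,Y]$, for $X,Y\in\mathfrak g$. Let $\operatorname{Sym}:A\to U_h$ be the $\mathbb C[h]$-linear map that sends a monomial to the average of the products of its factors in all orders. Put $P_i=\operatorname{Sym}(p_i)$, and let $I_h$ be the two-sided ideal generated by the elements $P_i-c_i(h)$.

By the Poincaré–Birkhoff–Witt theorem [Bo, Ch. I, §2.7], the ordered monomials form a $\mathbb C[h]$-basis of $U_h$. A symmetrized monomial differs from the ordered one by shorter terms, so $\operatorname{Sym}$ is bijective. We use it to identify $U_h$ with $A$, and write $*$ for the product of $U_h$. The generators of $I_h$ become
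$$r_i=p_i-c_i(h).$$

Besides the ordinary degree in the $x_j$, we grade $A$ by *weight*:
$$\operatorname{wt}x_j=3\quad(j\le m),\qquad \operatorname{wt}x_j=2\quad(j>m),\qquad \operatorname{wt}h=0 .$$
The weight of a polynomial is the largest weight of its terms, and $\operatorname{wt}0=-\infty$. We first record the usual properties of $*$ in this grading.

**Lemma 3.2.** *Let $f,g\in A$ be nonzero.*

*a. The difference $f*g-fg$ is divisible by $h$, and has smaller weight and smaller degree than $fg$.*

*b. $f*g-g*f\equiv h\{f,g\} \pmod{h^2}$.*

*c. The elements $r_i$ are central for $*$.*

*Proof.* Exchanging two adjacent letters of a word $x_{i_1}*\dots*x_{i_k}$ changes it by $h$ times a combination of shorter words. These have smaller total weight, because two letters weigh at least $4$ and their bracket weighs at most $3$. The average of all rearrangements of the word is the monomial $x_{i_1}\cdots x_{i_k}$. By induction on $k$, the word differs from this monomial by $h$ times a polynomial of smaller weight and degree. For monomials $f,g$, the product $f*g$ is an average of words with underlying monomial $fg$. This gives (a).

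Expanding the commutator of two words by the Leibniz rule and using (a) gives (b). For $x\in\mathfrak g$, the same rule applied to symmetrized words gives $x*f-f*x=h\{x,f\}$ exactly. This vanishes for invariant $f$, which proves (c). ∎

By (c), $I_h=\sum_iA*r_i$. The polynomial $\bar p_i$ is homogeneous of weight $3d_i$, and all other terms of $r_i$ have smaller weight. Hence (a) gives
$$\operatorname{wt}a\le w-3d_i\quad\Longrightarrow\quad \operatorname{wt}(a*r_i-a\bar p_i)<w. \tag{3.1}$$

Choose monomials whose classes form a basis of $S/J$, and let $H$ be their span, so that $S=H\oplus J$. Both summands are graded by weight and by degree. The next proposition says that division by the $r_i$ leaves a unique remainder in $H[h]$.

**Proposition 3.3.** *$A=H[h]\oplus I_h$ as $\mathbb C[h]$-modules.*

*Proof. Existence of the remainder.* Let $f\in S$ be a monomial of weight $w$. Write $f=u+\sum_i a_i\bar p_i$, with $u\in H$ and every summand homogeneous of the same weight and degree as $f$. By (3.1),
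$$f-u-\sum_i a_i*r_i$$
is a $\mathbb C[h]$-combination of monomials of weight less than $w$. By induction on $w$, we get $f\in H[h]+I_h$.

*Uniqueness.* Suppose that $0\ne u\in H[h]\cap I_h$. Choose an expression
$$u=\sum_i a_i*r_i,\qquad \operatorname{wt}a_i\le w-3d_i,$$
with the integer $w$ as small as possible. Let $a_i'$ be the component of $a_i$ of weight $w-3d_i$. By (3.1), the component of $u$ of weight $w$ is $\sum_i a_i'\bar p_i$. It lies in both $H[h]$ and $J[h]$, so it is zero.

Lemma 2.2 gives $a_i'=\sum_l b_{il}\bar p_l$ with $b_{il}=-b_{li}$. Passing to homogeneous components, we may assume that $b_{il}$ is homogeneous of weight $w-3d_i-3d_l$. Put
$$\tilde a_i=a_i-\sum_l b_{il}*r_l .$$
Then $\operatorname{wt}\tilde a_i<w-3d_i$, by (3.1). Since the $r_i$ commute and $(b_{il})$ is antisymmetric, $\sum_{i,l}b_{il}*r_l*r_i=0$. Thus $u=\sum_i\tilde a_i*r_i$, contrary to the minimality of $w$. ∎

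We can now prove the theorem of Fioresi and Lledó.

**Theorem 3.4** ([FL, Theorem 3.14]). *For every choice of the polynomials $c_i(h)$, the following hold.*

*1. There is an isomorphism of $\mathbb C[h]$-modules $U_h/I_h\cong\mathbb C[h]\otimes(S/I_0)$.*

*2. Modulo $h$, this isomorphism carries the product of $U_h/I_h$ to that of $S/I_0$.*

*3. If $F_1F_2-F_2F_1=hF$ in $U_h/I_h$, then the reductions modulo $h$ satisfy $f=\{f_1,f_2\}$ in $S/I_0$.*

*Proof.* Proposition 3.3 gives $U_h/I_h\cong H[h]$. By Lemma 3.2(a), the reduction of the algebra $U_h/I_h$ modulo $h$ is the algebra $S/I_0$. The reduction of $H[h]$ is $H$, so the natural map $H\to S/I_0$ is bijective. This proves 1 and 2.

By 1, multiplication by $h$ is injective on $U_h/I_h$. So $F$ is determined by $F_1$ and $F_2$, and can be computed from representatives in $A$. Lemma 3.2(b) then gives 3. ∎

**Theorem 3.5** ([FL, Theorem 3.15]). *The algebra $\mathbb C[[h]]\otimes_{\mathbb C[h]}(U_h/I_h)$ has properties 1–3 with $\mathbb C[[h]]$ in place of $\mathbb C[h]$. Its $h$-adic completion is a formal deformation of $S/I_0$: it is isomorphic to $(S/I_0)[[h]]$ as a $\mathbb C[[h]]$-module and has properties 2 and 3.*

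*Proof.* Extend scalars in the isomorphism of Theorem 3.4, and then complete. Neither operation changes the algebra modulo $h^2$. ∎

The main proof is now complete. We add three consequences and an example.

**Remarks 3.6.**

1. *Real forms.* Let $\mathfrak g_{\mathbb R}$ be a real form of $\mathfrak g$, and take the $p_i$ and $c_i(h)$ real. Definition 3.1 then gives an $\mathbb R[h]$-algebra whose complexification is $U_h/I_h$. It is a submodule of a free module over the principal ideal domain $\mathbb R[h]$, so it is free. Its reduction modulo $h$ is $\mathbb R[\mathfrak g_{\mathbb R}^*]/(p_i-c_i(0))$. Both theorems therefore hold over $\mathbb R$.

2. *The bases of* [FL]. The division in Proposition 3.3 never raises the ordinary degree. Hence the image $M_d$ of $A_{\le d}$ in $U_h/I_h$ is free of rank $N_d=\dim H_{\le d}$. Setting $h=0$ shows that the image of $S_{\le d}$ in $S/I_0$ has dimension $N_d$. It also shows that each element of $I_0\cap S_{\le d}$ equals $\sum b_i(p_i-c_i(0))$ with $\deg b_i\le d-d_i$. This is the bound used in [FL, Remark 3.12(1)].

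   Now take any basis of $\mathfrak g$, and monomials in it such that, for each $d$, those of degree at most $d$ form a basis of the image of $S_{\le d}$ in $S/I_0$. By the bound and induction on $d$, the corresponding $N_d$ ordered products in $U_h$ generate $M_d$. They are therefore a basis of $M_d$. This recovers [FL, Propositions 3.11 and 3.13].

3. *Kostant's theorem.* The proofs of Lemma 2.2 and Proposition 3.3 are unchanged if the $c_i$ are adjoined as central indeterminates of weight zero. They then show that $U_h\cong U_h[c_1,\dots,c_m]/(P_i-c_i)$ is free over $\mathbb C[h,c_1,\dots,c_m]$, with $c_i$ acting as $P_i$. The values $h=0$ and $h=1$ give Kostant's freeness theorems for $S$ and $U(\mathfrak g)$.

**Example 3.7.** Let $\mathfrak g=\mathfrak{sl}_2(\mathbb C)$, with $[z,x]=2x$, $[z,y]=-2y$ and $[x,y]=z$. Here $p=\frac14z^2+xy$, whose two terms have weights $6$ and $4$. Thus $J=(z^2)$, and the division amounts to repeated use of the relation
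$$z*z=4c(h)-2(x*y+y*x)$$
in $U_h/I_h$. For every $c(h)$, the symmetrized monomials $x^ay^bz^\epsilon$, with $a,b\ge0$ and $\epsilon\in\{0,1\}$, form a $\mathbb C[h]$-basis of the quotient.
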